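\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\pw}{\mathsf{p}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Optimality of Treating Inter-Cell Interference as Noise in the Cellular Uplink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joudeh and Clerckx found a regime of the Gaussian interfering multiple access channel (IMAC) in which power control, successive decoding and treating inter-cell interference as noise (TIN) achieve the whole generalized degrees-of-freedom (GDoF) region. We give a short, self-contained proof of their theorem, for any number of cells and users. Both directions use one variable per cell, its interference floor. For achievability, the users of a cell are stacked above its floor. For the converse, we show that the interference entropies of any reliable code are themselves valid floors, up to a constant. This uses a genie made of independent copies of partial sums of the interference, whose cost is an exactly telescoping sum. The classification of redundant circuits and the entropy-difference inequality of the original proof are not needed. The argument also gives an explicit constant gap to the capacity region.
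\end{abstract}

\section{Introduction}
\label{sec:introduction}
A receiver that treats interference as noise (TIN) ignores the codebooks of its interferers, and when interference is weak it loses little by doing so. In the 2-user Gaussian interference channel (IC), TIN attains the sum-capacity in the noisy interference regime \cite{Annapureddy2009,Shang2009,Motahari2009}. For the $K$-user IC, Geng \emph{et al.} \cite{Geng2015} gave a condition under which TIN with power control attains the generalized degrees-of-freedom (GDoF) region. They eliminated the transmit powers by means of a potential graph, and matched the resulting cyclic inequalities using the genie of Etkin, Tse and Wang \cite{Etkin2008}.

\subsection{TIN in the Cellular Uplink}
The uplink of a cellular network is modeled by the interfering multiple access channel (IMAC). Gherekhloo \emph{et al.} \cite{Gherekhloo2016} studied when TIN attains the sum-GDoF of an IMAC with two cells and three users. Joudeh and Clerckx then gave conditions under which TIN attains the whole GDoF region, first with two users per cell \cite{Joudeh2018} and then in general \cite[Th.~4]{Joudeh2019}. The general theorem is the subject of this paper.

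Each half of the proof in \cite{Joudeh2019} has a substantial technical part. The achievability half uses a potential graph with one vertex per user. Many of its circuits give redundant inequalities, which are removed by repeatedly splitting and reordering circuits \cite[Lem.~2 and App.~B]{Joudeh2019}. The converse passes to a cyclic subnetwork, partitions the users of each cell, and gives each receiver a scaled combination of some of its desired signals. The entropy of this combination then has to be compared with that of the true interference, which takes a separate entropy-difference inequality \cite[Lems.~6, 7 and Apps.~C, D]{Joudeh2019}.

We know of no other proof of the general theorem. The downlink study \cite{Joudeh2020} imports the uplink achievable region through duality. The converse in \cite{JoudehCaire2020} covers a larger regime, but assumes that the transmitters know the channel only to finite precision, so it does not imply the theorem.

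\subsection{Main Results and Contributions}
We prove the theorem under its original hypotheses, including the explicit description of the region. No result of \cite{Geng2015} or \cite{Joudeh2019} is used. The only outside facts are the rates of Gaussian codebooks under successive decoding, Fano's inequality and elementary properties of entropy \cite{ElGamal2011}.

\subsubsection{One variable per cell}
We attach to each receiver a \emph{floor}, a level that noise and inter-cell interference must not exceed. Given the floors and the target GDoF tuple, the powers are given by a formula. The graph that governs the floors has one vertex per cell, and its cycles give exactly the cyclic inequalities of the theorem, so there is nothing to prune.

The floors are built by the usual proof of the potential theorem \cite[Th.~8.2]{Schrijver2003}, a tool brought to TIN in \cite{Geng2015}. A similar merging of vertices is used for compound networks in \cite{Geng2016}, and received interference levels serve as variables in the duality arguments of \cite{Geng2018,Joudeh2020}. That partial sums of GDoF behave like single users was observed in \cite[Rem.~3]{Joudeh2019}.

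\subsubsection{A telescoping genie}
We show that the entropies of the interference produced by a reliable code satisfy the floor inequalities up to a constant. The genie supplies one signal per user: that user's codeword, as heard in another cell, plus a fresh copy of the noise and of the interference from the stronger users of its own cell. The costs of these signals telescope to an interference entropy. What remains is a calculation of powers.

Using an independent copy of an interference signal as a genie is due to Telatar and Tse \cite{Telatar2007}. A user-by-user expansion in the same order appears inside the proof of \cite[Lem.~6]{Joudeh2019}, which extends \cite[Lem.~8]{Gherekhloo2016}. There, each term of the expansion is compared with a term of a different channel. The new step is to make each term a genie signal of its own, so that no comparison is needed.

\subsection{Notation}
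We write $\langle a:b\rangle=\{a,\ldots,b\}$, $\langle b\rangle=\langle 1:b\rangle$ and $(x)^+=\max\{0,x\}$. Logarithms are to base $2$. For a random vector $V\in\mathbb{C}^n$, its power and its normalized differential entropy are
\[
\pw(V)\triangleq\tfrac1n\E\|V\|^2,\qquad \bar h(V)\triangleq\tfrac1n h(V)-\log(\pi e).
\]
Thus $\bar h(V)\le\log\pw(V)$, and $\bar h$ vanishes for unit white Gaussian noise. Adding an independent vector does not decrease $\bar h$, and the powers of independent zero-mean vectors add.

\section{System Model and Preliminaries}
\label{sec:model}
We use the normalized model of \cite{Joudeh2019}. There are $K$ cells. Cell $k$ has a receiver Rx-$k$ and users $(l,k)$, $l\in\langle L_k\rangle$. Let $\mathcal K$ be the set of all users and let $L\triangleq\max_k L_k$. Over $n$ channel uses, Rx-$k$ observes
\begin{equation}
Y_k=\sum_{(s,i)\in\mathcal K} g_{ik}^{[s]}X_i^{[s]}+Z_k\in\mathbb{C}^n,
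\qquad \big|g_{ik}^{[s]}\big|^2=P^{\alpha_{ik}^{[s]}},\qquad \pw\big(X_i^{[s]}\big)\le1 .
\end{equation}
Here $P>1$, the strength levels $\alpha_{ik}^{[s]}$ are non-negative, and the noise $Z_k$ has i.i.d.\ $\mathcal N_{\mathbb C}(0,1)$ entries. The gains have arbitrary fixed phases and are known to all nodes. Users are numbered so that
\begin{equation}
\label{eq:order}
\alpha_{kk}^{[1]}\le\cdots\le\alpha_{kk}^{[L_k]},\quad\forall k\in\langle K\rangle .
\end{equation}

\subsection{Messages, Rates, Capacity and GDoF}
User $(l,k)$ sends a uniform message of rate $R_k^{[l]}$ to Rx-$k$, independently of the other users. The capacity region $\mathcal C(P)$ is the closure of the set of rate tuples attainable with vanishing error probability. The GDoF region $\mathcal D$ consists of the limits $\mathbf d=\lim_{P\to\infty}\mathbf R(P)/\log P$ with $\mathbf R(P)\in\mathcal C(P)$. A hat denotes a partial sum within a cell:
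\[
\hat d_k^{[l]}\triangleq\sum_{s=1}^{l}d_k^{[s]},\qquad \hat R_k^{[l]}\triangleq\sum_{s=1}^{l}R_k^{[s]} .
\]

\subsection{The TIN Scheme}
User $(l,k)$ uses a Gaussian codebook of power $P^{r_k^{[l]}}$, where $r_k^{[l]}\le0$. Each receiver decodes and cancels its own users one at a time, treating everything else as noise. For a given decoding order in cell $k$, write $s\prec l$ if $(s,k)$ is decoded after $(l,k)$. The strongest disturbance faced by user $(l,k)$ has level
\begin{equation}
\gamma_k^{[l]}\triangleq\max\Big\{0,\ \max_{s\prec l}\big\{r_k^{[s]}+\alpha_{kk}^{[s]}\big\},\ \max_{(s,i):\,i\ne k}\big\{r_i^{[s]}+\alpha_{ik}^{[s]}\big\}\Big\}.
\end{equation}
There are at most $|\mathcal K|$ disturbances, counting the noise. The user therefore attains at least the rate
\begin{equation}
\label{eq:rate}
\log\Big(1+|\mathcal K|^{-1}P^{\,r_k^{[l]}+\alpha_{kk}^{[l]}-\gamma_k^{[l]}}\Big).
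\end{equation}
The general TIN region $\mathcal P^\star$ is the set of $\mathbf d$ for which some decoding orders and some $\mathbf r\le\mathbf 0$ give
\begin{equation}
\label{eq:tin}
0\le d_k^{[l]}\le\big(r_k^{[l]}+\alpha_{kk}^{[l]}-\gamma_k^{[l]}\big)^+,\quad\forall(l,k)\in\mathcal K .
\end{equation}
No time-sharing is used. The identity order $\id$ is the one in which $s\prec l$ means $s<l$. The polyhedral TIN region $\mathcal P_{\id}$ is defined by fixing this order and omitting the positive part in \eqref{eq:tin}. By the definitions and \eqref{eq:rate},
\begin{equation}
\label{eq:trivial}
\mathcal P_{\id}\subseteq\mathcal P^\star\subseteq\mathcal D .
\end{equation}

\subsection{Interference Floors}
It is convenient to treat the power constraints as interference constraints at a fictitious receiver $0$. We set $\alpha_{k0}^{[l]}=0$ and $\tau_0=0$, and define
\[
\delta_{kj}^{[l]}\triangleq\alpha_{kk}^{[l]}-\alpha_{kj}^{[l]},\quad j\in\langle0:K\rangle\setminus\{k\}.
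\]
Let $\mathbf d\in\mathbb R_+^{|\mathcal K|}$ and $\eta\ge0$. We call $\tau_1,\ldots,\tau_K\ge0$ \emph{floors for $\mathbf d$ with slack $\eta$} if
\begin{equation}
\label{eq:floor}
\tau_k+\hat d_k^{[l]}\le\tau_j+\delta_{kj}^{[l]}+\eta,\quad\forall(l,k)\in\mathcal K,\ j\in\langle0:K\rangle\setminus\{k\}.
\end{equation}
The set of tuples $\mathbf d$ that have such floors is denoted by $\mathcal F_\eta$.

\begin{remark}
\label{rem:limit}
If $\mathbf d_\nu\in\mathcal F_{\eta_\nu}$ and $(\mathbf d_\nu,\eta_\nu)\to(\mathbf d,\eta)$, then $\mathbf d\in\mathcal F_\eta$. Indeed, the case $j=0$ of \eqref{eq:floor} bounds the floors, so they converge along a subsequence. \hfill$\lozenge$
\end{remark}

\section{Main Results and Insights}
\label{sec:main}
Let $\mathcal Q$ be the set of $\mathbf d\in\mathbb R_+^{|\mathcal K|}$ such that
\begin{align}
\label{eq:Q1}
\hat d_k^{[l]}&\le\alpha_{kk}^{[l]},\quad\forall(l,k)\in\mathcal K,\\
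\label{eq:Q2}
\sum_{p=1}^m\hat d_{i_p}^{[l_p]}&\le\sum_{p=1}^m\Big(\alpha_{i_pi_p}^{[l_p]}-\alpha_{i_pi_{p-1}}^{[l_p]}\Big),
\end{align}
where \eqref{eq:Q2} ranges over all $m\ge2$, all sequences of distinct cells $i_1,\ldots,i_m$, with $i_0=i_m$, and all $l_p\in\langle L_{i_p}\rangle$.

\begin{theorem}[Joudeh and Clerckx {\cite[Th.~4]{Joudeh2019}}]
\label{thm:main}
Suppose that for all $(l,k)\in\mathcal K$ and $j\in\langle K\rangle\setminus\{k\}$,
\begin{align}
\label{eq:C1}
\alpha_{kk}^{[l]}&\ge\alpha_{kk}^{[s]}+\min\big\{\alpha_{kj}^{[l]},\,2\alpha_{kj}^{[l]}-\alpha_{kj}^{[s]}\big\},&&\forall s<l,\\
\label{eq:C2}
\alpha_{kk}^{[l]}&\ge\alpha_{kj}^{[l]}+\alpha_{ik}^{[s]},&&\forall(s,i)\in\mathcal K,\ i\ne k .
\end{align}
Then $\mathcal D=\mathcal P^\star=\mathcal P_{\id}=\mathcal Q$.
\end{theorem}

The proof works at finite $P$, and gives the following explicit form of the constant-gap statement in \cite[Rem.~9]{Joudeh2019}. Throughout, we let
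\[
c\triangleq\tfrac12(L+1)(L+2).
\]

\begin{theorem}
\label{thm:gap}
Suppose that \eqref{eq:C1} and \eqref{eq:C2} hold. For every $P>1$ and $\mathbf R\in\mathcal C(P)$, there is a power allocation under which TIN with the order $\id$ gives each user $(l,k)$ a rate of at least $R_k^{[l]}-\log(c|\mathcal K|)$.
\end{theorem}

With one user per cell the gap is $\log(3K)$, as in \cite{Geng2015}. Section~\ref{sec:achievability} shows that $\mathcal Q=\mathcal F_0\subseteq\mathcal P_{\id}$, and Section~\ref{sec:optimality} shows that $\mathcal D\subseteq\mathcal F_0$. Both constructions can be seen in a small network.

\begin{example}
Let $K=2$, $L_1=2$ and $L_2=1$. For $\mathbf d\in\mathcal Q$, the floors constructed below are
\[
\tau_1=\big(d_2^{[1]}-\delta_{21}^{[1]}\big)^+,\qquad
\tau_2=\max\big\{0,\ d_1^{[1]}-\delta_{12}^{[1]},\ d_1^{[1]}+d_1^{[2]}-\delta_{12}^{[2]}\big\}.
\]
The users of cell $1$ reach Rx-$1$ at levels $\tau_1+d_1^{[1]}$ and $\tau_1+d_1^{[1]}+d_1^{[2]}$. In the converse, write $V=g_1X_1+g_2X_2+Z$ for the interference from these users, plus noise, at Rx-$2$. The genie signals are
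\[
S_1=g_1X_1+g_2X_2'+Z',\qquad S_2=g_2X_2+Z'',
\]
where primes denote independent copies. Each codeword gets an observation of its own, yet the total cost $I(X_1;S_1)+I(X_2;S_2)$ is just $h(V)-h(Z)$. \hfill$\lozenge$
\end{example}

\section{Proof of Achievability}
\label{sec:achievability}
The two lemmas of this section use none of \eqref{eq:order}, \eqref{eq:C1} and \eqref{eq:C2}.

\subsection{From Cyclic Inequalities to Floors}
\begin{lemma}
\label{lem:cycles}
$\mathcal Q=\mathcal F_0$.
\end{lemma}
\begin{proof}
Fix $\mathbf d\ge\mathbf 0$ and put $w_{kj}\triangleq\max_l\{\hat d_k^{[l]}-\delta_{kj}^{[l]}\}$. With $\eta=0$, \eqref{eq:floor} reads $\tau_k+w_{kj}\le\tau_j$. In the complete directed graph on $\langle K\rangle$, give the edge $k\to j$ the weight $w_{kj}$. Then \eqref{eq:Q1} says that $w_{k0}\le0$ for all $k$, and \eqref{eq:Q2} says that no cycle has positive weight. If floors exist, both statements hold: $w_{k0}\le-\tau_k\le0$, and the floors cancel around a cycle.

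Conversely, let $\mathbf d\in\mathcal Q$. Define $\tau_k$ as the largest weight of a walk ending at $k$, where the walk with no edges has weight $0$. Removing a cycle does not lower the weight of a walk, so the maximum is attained by a simple path. Clearly $\tau_k\ge0$, and appending an edge gives $\tau_k+w_{kj}\le\tau_j$ for $j\in\langle K\rangle\setminus\{k\}$.

For $j=0$, take a simple path attaining $\tau_k$. If it has no edges, then $\tau_k+w_{k0}=w_{k0}\le0$. Otherwise it starts at some $i\ne k$, and the edge $k\to i$ closes it into a cycle. Since $\alpha_{ki}^{[l]}\ge0$ for all $l$, we have $\tau_k+w_{k0}\le\tau_k+w_{ki}\le0$.
\end{proof}

\subsection{From Floors to Transmit Powers}
\begin{lemma}
\label{lem:stack}
If $\mathbf d\in\mathcal F_\eta$, then there is $\mathbf r\le\mathbf 0$ such that, with the order $\id$,
\[
r_k^{[l]}+\alpha_{kk}^{[l]}-\gamma_k^{[l]}\ge d_k^{[l]}-\eta,\quad\forall(l,k)\in\mathcal K .
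\]
In particular, $\mathcal F_0\subseteq\mathcal P_{\id}$.
\end{lemma}
\begin{proof}
Stack the users above the floor by setting
\begin{equation}
r_k^{[l]}+\alpha_{kk}^{[l]}=\tau_k+\hat d_k^{[l]}-\eta .
\end{equation}
Then \eqref{eq:floor} becomes $r_k^{[l]}+\alpha_{kj}^{[l]}\le\tau_j$. For $j=0$ this is $\mathbf r\le\mathbf 0$. For $j\ge1$ it says that no inter-cell interferer at Rx-$j$ exceeds the level $\tau_j$. Users $s<l$ of cell $k$ reach Rx-$k$ at levels at most $\tau_k+\hat d_k^{[l-1]}$. Hence $\gamma_k^{[l]}\le\tau_k+\hat d_k^{[l-1]}$, where $\hat d_k^{[0]}=0$, and the claim follows.
\end{proof}

\section{Proof of Optimality}
\label{sec:optimality}
The converse is contained in the following outer bound.

\begin{theorem}
\label{thm:outer}
Suppose that \eqref{eq:C1} and \eqref{eq:C2} hold. If $\mathbf R\in\mathcal C(P)$, then $\mathbf R/\log P\in\mathcal F_\eta$ with $\eta=\log c/\log P$.
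\end{theorem}

\subsection{A Useful Lemma}
Condition \eqref{eq:C1} enters only through the next observation.

\begin{lemma}
\label{lem:levels}
Fix $(l,k)\in\mathcal K$ and $j\in\langle K\rangle\setminus\{k\}$. For $s\in\langle l\rangle$, write $a_s=\alpha_{kk}^{[s]}$, $b_s=\alpha_{kj}^{[s]}$ and $\beta_s=\max\{0,b_{s+1},\ldots,b_l\}$. If \eqref{eq:C1} holds, then
\[
a_s-(b_s-\beta_s)^+\le a_l-b_l,\quad\forall s\in\langle l\rangle .
\]
\end{lemma}
\begin{proof}
For $s<u$, condition \eqref{eq:C1} reads $a_s-(b_s-b_u)^+\le a_u-b_u$. The left side is at least $a_s-b_s$, so $a_u-b_u$ is non-decreasing in $u$. For $s<l$, the claim follows by choosing $u\in\langle s+1:l\rangle$ with $b_u=\beta_s$. For $s=l$ it is an equality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:outer}}
Take a sequence of codes with rates $\mathbf R$ and vanishing error probability, and consider the code of length $n$. We may assume that all inputs have zero mean, since subtracting the means does not increase power and the receivers can add them back. Every vector whose entropy is taken below has finite power and contains independent Gaussian noise, so all entropies are finite.

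For $i\ne k$, let
\[
U_{ik}\triangleq\sum_{s=1}^{L_i}g_{ik}^{[s]}X_i^{[s]}+Z_k
\]
be the interference from cell $i$, plus noise, at Rx-$k$. Among these vectors, let $U_k$ be one of largest entropy (if $K=1$, let $U_1=Z_1$). Put $T_k\triangleq\bar h(U_k)\ge0$ and $T_0\triangleq0$. We will show that, for all $(l,k)\in\mathcal K$ and $j\in\langle0:K\rangle\setminus\{k\}$,
\begin{equation}
\label{eq:key}
T_k+\hat R_k^{[l]}\le T_j+\delta_{kj}^{[l]}\log P+\log c+\epsilon_n,
\end{equation}
where $\epsilon_n\to0$. This says that the numbers $T_k/\log P$ are floors for $\mathbf R/\log P$ with slack $(\log c+\epsilon_n)/\log P$. The theorem then follows from Remark~\ref{rem:limit}, by letting $n\to\infty$ and passing to the closure of the achievable rates.

Fix $l$, $k$ and $j$. Abbreviate $X_s=X_k^{[s]}$, $f_s=g_{kk}^{[s]}$, $\delta=\delta_{kj}^{[l]}$ and $\mathbf X=(X_1,\ldots,X_l)$. By \eqref{eq:C2}, we have $\delta\ge0$ and $\alpha_{ik}^{[s]}\le\delta$ for all $(s,i)$ with $i\ne k$. This includes the case $j=0$, since $\delta_{k0}^{[l]}=\alpha_{kk}^{[l]}\ge\delta_{ki}^{[l]}$. Therefore
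\begin{equation}
\label{eq:powerU}
\pw(U_k)\le(L+1)P^{\delta}.
\end{equation}

\emph{Step 1 (Fano's inequality).} Define
\[
Y\triangleq\sum_{s=1}^{l}f_sX_s+U_k .
\]
The difference $Y_k-Y$ consists of the remaining codewords, and is independent of $(\mathbf X,Y)$. Hence $n(\hat R_k^{[l]}-\epsilon_n)\le I(\mathbf X;Y_k)\le I(\mathbf X;Y)=h(Y)-h(U_k)$, that is, $T_k+\hat R_k^{[l]}\le\bar h(Y)+\epsilon_n$. So \eqref{eq:key} will follow from
\begin{equation}
\label{eq:goal}
\bar h(Y)\le T_j+\log\big(cP^{\delta}\big).
\end{equation}
For $j=0$ this holds because \eqref{eq:order} and \eqref{eq:powerU} give $\pw(Y)\le(2L+1)P^\delta\le cP^\delta$. From now on, let $j\ge1$.

\emph{Step 2 (The genie and its cost).} Write $g_s=g_{kj}^{[s]}$, and consider the partial sums of the interference at Rx-$j$,
\[
V_{l+1}\triangleq Z_j,\qquad V_s\triangleq g_sX_s+V_{s+1},\quad s\in\langle l\rangle .
\]
Let $V_2',\ldots,V_{l+1}'$ be independent of one another and of all inputs and noises, with $V_s'$ distributed as $V_s$. The genie is $\mathbf S=(S_1,\ldots,S_l)$, where
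\begin{equation}
S_s\triangleq g_sX_s+V_{s+1}' .
\end{equation}
The pairs $(X_s,S_s)$ are mutually independent. Since $X_s$ is independent of $V_{s+1}$, the signal $S_s$ is distributed as $V_s$. Consequently
\begin{equation}
\label{eq:cost}
\frac1nI(\mathbf X;\mathbf S)=\frac1n\sum_{s=1}^{l}I(X_s;S_s)=\sum_{s=1}^{l}\big[\bar h(V_s)-\bar h(V_{s+1})\big]=\bar h(V_1)\le\bar h(U_{kj})\le T_j .
\end{equation}
The first inequality holds because $U_{kj}$ is $V_1$ plus independent terms.

\emph{Step 3 (What the genie leaves unknown).} In the notation of Lemma~\ref{lem:levels}, we have $\pw(V_{s+1}')\le(l-s+1)P^{\beta_s}$. Estimate $X_s$ by $S_s/g_s$ if $b_s>\beta_s$, and by $0$ otherwise. The error $E_s$ is $-V_{s+1}'/g_s$ in the first case and $X_s$ in the second. In both cases, Lemma~\ref{lem:levels} gives
\[
\pw(f_sE_s)\le(l-s+1)P^{\,a_s-(b_s-\beta_s)^+}\le(l-s+1)P^{\delta}.
\]
The vector $N\triangleq\sum_{s=1}^lf_sE_s+U_k$ differs from $Y$ by a function of $\mathbf S$. Its $l+1$ summands are independent and have zero mean, so by \eqref{eq:powerU},
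\begin{equation}
\label{eq:residual}
\pw(N)\le\big(\tfrac12l(l+1)+L+1\big)P^\delta\le cP^\delta .
\end{equation}
Since $\mathbf S-\mathbf X-Y$ is a Markov chain,
\[
h(Y)=I(Y;\mathbf S)+h(Y\mid\mathbf S)\le I(\mathbf X;\mathbf S)+h(N).
\]
Together with \eqref{eq:cost}, \eqref{eq:residual} and $\bar h(N)\le\log\pw(N)$, this proves \eqref{eq:goal}. \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:gap}}
Letting $P\to\infty$ in Theorem~\ref{thm:outer} gives $\mathcal D\subseteq\mathcal F_0$, by Remark~\ref{rem:limit}. With Lemma~\ref{lem:cycles}, Lemma~\ref{lem:stack} and \eqref{eq:trivial}, we obtain
\[
\mathcal Q=\mathcal F_0\subseteq\mathcal P_{\id}\subseteq\mathcal P^\star\subseteq\mathcal D\subseteq\mathcal F_0,
\]
which proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:gap}, use Theorem~\ref{thm:outer} to apply Lemma~\ref{lem:stack} with $\mathbf d=\mathbf R/\log P$ and $\eta=\log c/\log P$. The rate in \eqref{eq:rate} is then at least
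\[
\log\Big(1+\frac{2^{R_k^{[l]}}}{c|\mathcal K|}\Big)\ge R_k^{[l]}-\log(c|\mathcal K|),
\]
as required. \qed

\section{Conclusion and Future Directions}
The TIN-optimality theorem for the IMAC comes down to the inequalities \eqref{eq:floor}. When the $\tau_k$ are read as power levels, these inequalities specify a TIN scheme. When they are read as interference entropies, the same inequalities constrain every reliable code in the regime of the theorem. The appendix shows that floors also give short proofs of the polyhedral and convexity theorems of \cite{Joudeh2019}.

The genie relies on the independence of the users' inputs within a cell, which is not available in the downlink. It would be interesting to know whether the downlink theorem of \cite{Joudeh2020} has an equally direct proof.

\appendix
\section{The Polyhedral Region and TIN-Convexity}
This appendix is not needed for Theorems~\ref{thm:main} and \ref{thm:gap}, and does not assume \eqref{eq:C1} or \eqref{eq:C2}. Let $\mathbf d$ satisfy \eqref{eq:tin} for some decoding orders and some $\mathbf r\le\mathbf 0$, and put
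\[
\tau_k\triangleq\max\Big\{0,\max_{(s,i):\,i\ne k}\big\{r_i^{[s]}+\alpha_{ik}^{[s]}\big\}\Big\}.
\]
Call a user \emph{active} if \eqref{eq:tin} holds for it without the positive part. An inactive user has zero GDoF. If $\mathcal A$ is a non-empty set of active users of cell $k$, and $s$ is the first of them to be decoded, then
\begin{equation}
\label{eq:active}
\tau_k+\sum_{u\in\mathcal A}d_k^{[u]}\le r_k^{[s]}+\alpha_{kk}^{[s]}\le\tau_j+\delta_{kj}^{[s]},\quad\forall j\in\langle0:K\rangle\setminus\{k\}.
\end{equation}
The first inequality follows by induction on $|\mathcal A|$, since $\gamma_k^{[s]}$ is at least $\tau_k$ and at least the received level of every other member of $\mathcal A$. The second follows from the definition of $\tau_j$, or from $\mathbf r\le\mathbf 0$ if $j=0$.

\emph{The polyhedral region.} If $\mathbf d\in\mathcal P_{\id}$, we may take the order $\id$ with all users active. Then \eqref{eq:active} with $\mathcal A=\langle l\rangle$ shows that $\mathbf d\in\mathcal F_0$. By Section~\ref{sec:achievability}, $\mathcal P_{\id}=\mathcal Q$ for all strength levels. As \eqref{eq:order} was not used, relabeling the users gives the polyhedral region of any decoding order. This is \cite[Th.~1]{Joudeh2019}.

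\emph{TIN-convexity.} The result \cite[Th.~3]{Joudeh2019}, which extends \cite[Th.~4]{Yi2016}, states that $\mathcal P^\star=\mathcal P_{\id}$ under two conditions. For distinct cells $k$ and $j$, the quantity $\delta_{kj}^{[l]}$ must be non-decreasing in $l$, and
\begin{equation}
\label{eq:ctin}
\delta_{kj}^{[l]}\ge\alpha_{ik}^{[s]}-\alpha_{ij}^{[s]}\mathbf 1(i\ne j),\quad\forall l\in\langle L_k\rangle,\ (s,i)\in\mathcal K,\ i\ne k,
\end{equation}
where $\mathbf 1(\cdot)$ is the indicator function. Both conditions extend to $j=0$, the first by \eqref{eq:order} and the second by its case $j=i$. That case also shows that every $\delta_{kj}^{[l]}$ is non-negative.

By Lemma~\ref{lem:stack}, it suffices to verify \eqref{eq:floor} with $\eta=0$ for $\mathbf d\in\mathcal P^\star$. If some of the users $1,\ldots,l$ of cell $k$ are active, apply \eqref{eq:active} to the set of all of them and use $\delta_{kj}^{[s]}\le\delta_{kj}^{[l]}$. Otherwise $\hat d_k^{[l]}=0$, and we need $\tau_k\le\tau_j+\delta_{kj}^{[l]}$. This is clear if $\tau_k=0$. If not, then $\tau_k=r_i^{[s]}+\alpha_{ik}^{[s]}$ for some $(s,i)$ with $i\ne k$. Since $r_i^{[s]}+\alpha_{ij}^{[s]}\mathbf 1(i\ne j)\le\tau_j$, the required inequality follows from \eqref{eq:ctin}.

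\end{document}
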